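\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\U}{U\!M\!D}
\newcommand{\RU}{RU\!M\!D}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\begin{document}

\title{The optimal growth of unconditional and random unconditional constants of Walsh-Paley martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $\U_n(X)$ and $\RU_n(X)$ be the unconditional and the random unconditional constant of Walsh-Paley martingales of length $n$ in a Banach space $X$. We show that $\RU_n(X)\asymp n^\alpha$ and $\U_n(X)\asymp n^\beta$ hold for some $X$ if and only if $0\le\alpha\le\beta\le\min(1,\alpha+\frac12)$ and $(\alpha,\beta)\ne(0,\frac12)$. In particular, $\U_n(X)$ can grow like $n^{1/2-\delta}$ while $\RU_n(X)$ stays bounded. The smallest possible bound is of order $1/\delta$.
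\medskip

2020 Mathematics Subject Classification: 46B09, 46B20, 60G42

\setcounter{section}{-1}
\section{Introduction}

For a Banach space $X\neq\{0\}$ let $\U_n(X)$ and $\RU_n(X)$ be the best constants in
\[
\max_{\theta_k=\pm1}\Big\|\sum_1^n\theta_kdM_k\Big\|_{L_2^X}\le c\,\|M_n\|_{L_2^X}
\quad\mbox{and}\quad
\Big(\E_\e\Big\|\sum_1^n\e_kdM_k\Big\|^2_{L_2^X}\Big)^{1/2}\le c\,\|M_n\|_{L_2^X},
\]
where $\{M_k\}_0^n$ runs through the $X$-valued Walsh-Paley martingales with $M_0=0$. The first sequence is bounded exactly for the UMD-spaces. The second inequality, required for all martingales with a uniform constant, is Garling's property UMD$^+$ \cite{Ga}.

Geiss \cite{G1} proved that $\RU_n(X)\asymp n$ characterizes the spaces which are not K-convex, and that $\RU_n(X)\asymp n^{1/2}$ characterizes the non-superreflexive spaces among those of type 2. Using lattices of Bourgain \cite{B1} he obtained $\RU_n(X)\asymp n^\alpha$ for any $0<\alpha<1$. In these lattices $\U_n(X)$ has the same order, and he left open whether boundedness of $\RU_n(X)$ implies UMD. Later he showed that the two constants are not uniformly equivalent \cite{G2}. The question was recently answered by van Neerven \cite{N}, who constructed a UMD$^+$-space which is not UMD. His space is a sum of $2^n$-dimensional spaces with UMD-constants of order $(\log n)^{1/2}$, and it satisfies $\U_n(X)\succeq(\log n)^{1/2}$.

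We determine how far apart the two sequences can be. For $0<\delta<\frac12$ we construct a UMD$^+$-space $X$ of type 2 with
\[
\U_n(X)\asymp n^{1/2-\delta}\qquad\mbox{and}\qquad\sup_n\RU_n(X)\le C/\delta,
\]
where $C$ is absolute. Both the range of exponents and the order of the bound are optimal, because for every Banach space
\[
\U_n(X)\succeq n^{1/2-\delta}\qquad\Longrightarrow\qquad\sup_n\RU_n(X)\ge\frac1{2\pi\delta}
\]
(see Theorems 2.2 and 5.3). More generally, we find all pairs of exponents (see Theorem 6.3):
\[
\begin{array}{c}\mbox{there is a space $X$ with}\\ \RU_n(X)\asymp n^\alpha,\ \ \U_n(X)\asymp n^\beta\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}0\le\alpha\le\beta\le\min(1,\alpha+\frac12),\\ (\alpha,\beta)\ne(0,\frac12).\end{array}
\]
The corner $(\frac12,1)$ is attained by a space of type 2 (see Theorem 6.2). Hence the characterization of K-convexity in \cite{G1} fails for $\U_n$.

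Our main examples are relatives of the James tree space \cite{J}, with weights that imitate Babenko's conditional bases \cite{Ba} along each branch. The spaces in \cite{N} also live on the binary tree, but they are formed by averaging K-functionals of an $l_1$-norm and a Hilbert norm. We use sums along segments of dyadic length instead, and show that randomization costs almost nothing when this length is doubled. The example for $\beta=1$ combines a kernel used by Lorist and van Neerven \cite{LN} with variation norms in the manner of Pisier and Xu \cite{PX}.

\section{Preliminaries}

The scalar field $\K$ is real or complex. Walsh-Paley martingales are adapted to the coordinate filtration $\{\F_k\}_0^n$ of $\Omega_n=\{-1,1\}^n$. The modulus of a scalar Walsh-Paley difference is predictable. All martingales start at $0$, and $\e_1,\e_2,\dots$ are independent random signs, independent of everything else. We write $a_n\preceq b_n$ if $a_n\le cb_n$ with $c$ independent of $n$, and $a_n\asymp b_n$ if also $b_n\preceq a_n$. The type 2 constant is denoted by $T_2(X)$. The value of $C$ may change from line to line.

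Both sequences of constants are non-decreasing, and
\begin{equation}\label{basic}
1\le\RU_n(X)\le\U_n(X)\le\min\big(2n,\ n^{1/2}\RU_n(X)\big).
\end{equation}
For the last bound, test with a functional and use the Cauchy-Schwarz inequality to get $\|\sum_1^n\theta_kx_k\|^2\le n\,\E\|\sum_1^n\e_kx_k\|^2$.

Besides the inequalities of Doob and Kahane we use the following results.
\begin{itemize}
\item[(B)] (Burkholder \cite{Bu}.) Let $d_1,\dots,d_n$ be scalar martingale differences and $\theta_s=\pm1$. Let $R$ be either $(\sum|d_s|^2)^{1/2}$ or the maximum of $|\sum_{s\in J}\theta_sd_s|$ over all intervals $J$. Then $\lambda\Prob(R>\lambda)\le C\|\sum d_s\|_1$, and $\|R\|_q\le C_q\|\sum d_s\|_q$ for $1<q<\infty$.
\item[(L)] (Lenglart \cite{Le}.) Let $Z\ge0$ be adapted and let $A$ be predictable and non-decreasing, with $Z_0=A_0=0$. If $\E Z_\tau\le\E A_\tau$ for all bounded stopping times $\tau$, then $\E Z_\tau^a\le C_a\E A_\tau^a$ for all such $\tau$ and $0<a<1$.
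\item[(D)] (Dudley's estimate \cite[Ch.~11]{LT}, combined with Kahane's inequality.) Suppose that a finite set $A\subset l_2^n$ contains $0$ and can be covered by $N(\lambda)$ balls of radius $\lambda$. Then, for $1\le q<\infty$,
\[
\Big\|\max_{z\in A}\big|\sum\e_sz_s\big|\Big\|_q\le C_q\int_0^\infty\sqrt{\log N(\lambda)}\,d\lambda .
\]
\item[(E)] (\cite[Lemma 2.2, Theorem 2.4]{G1}.) For $2\le q<\infty$, the constants $\U_n(X)$ and $\RU_n(X)$ are at most $C_q$ times the corresponding constants defined with the exponent $q$ in place of $2$.
\end{itemize}

\section{A general lower estimate}

We show that the factor $n^{1/2}$ in (\ref{basic}) can be improved when $\RU_{2n}(X)$ is small. The first step is Bourgain's proof of Stein's inequality \cite{B2}, in which we keep track of the length.

\begin{lemma}
Let $K=\RU_{2n}(X)$, $P_m=\E(\,\cdot\,|\F_m)$ and $f_1,\dots,f_n\in L_2^X(\Omega_n)$. Then
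\[
\E_\e\Big\|\sum_1^n\e_mP_mf_m\Big\|_{L_2^X}^2\le K^2\,\E_\e\Big\|\sum_1^n\e_mf_m\Big\|_{L_2^X}^2 .
\]
\end{lemma}

\pf Reveal the variables in the order $\omega_1,\e_1,\dots,\omega_n,\e_n$. The function $\sum\e_mf_m$ generates a Walsh-Paley martingale of length $2n$, whose difference at time $2m$ is $\e_mP_mf_m$. Randomize this martingale and average out the new signs at the odd places.\qed

We combine this with the classical device of testing the conjugate function operator on analytic functions with values in a narrow sector (cf.\ \cite[Ch.~VII]{Z}).

\begin{theorem}
There is an absolute constant $C$ such that for all $X$ and $n$, with $K=\RU_{2n}(X)$,
\[
\U_n(X)\le C\,K\,\sqrt{\log(n+1)}\;n^{\frac12-\frac1{2\pi K}} .
\]
\end{theorem}

\pf Fix a Walsh-Paley martingale and signs $\theta_k$, and put $x_k=\theta_kdM_k\in L_2^X$. Let $(g_m)_{m\in\mathbb Z}$ be independent real standard Gaussian variables. For real $\psi\in l_1(\mathbb Z)$ define
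\[
y_m=\sum_{k=1}^n\psi_{m-k}x_k,\qquad N(\psi)=\Big(\E\Big\|\sum_{m\in\mathbb Z}g_my_m\Big\|_{L_2^X}^2\Big)^{1/2}.
\]
The coefficients of $x_1,\dots,x_n$ in this sum form a Gaussian vector. Its covariance form is $\xi\mapsto\int|\hat\psi|^2|\hat\xi|^2$, where $\hat\xi(t)=\sum\xi_ke^{ikt}$ and the integral is the mean over $[-\pi,\pi]$. A centred Gaussian vector with a larger covariance arises by adding an independent one. By Jensen's inequality this can only increase the expected squared norm. In particular,
\begin{equation}\label{dom}
|\hat\psi|\le|\hat\varphi|\quad\Longrightarrow\quad N(\psi)\le N(\varphi).
\end{equation}

Let $\psi^+=\psi1_{[0,\infty)}$. Replacing $\psi$ by $\psi^+$ turns $y_m$ into $0$ for $m\le0$ and into $P_{\min(m,n)}y_m$ for $m\ge1$. Apply Lemma 2.1 with $f_m=g_my_m$ for $m<n$ and $f_n=\sum_{m\ge n}g_my_m$. The signs are absorbed by symmetry, and restoring the terms with $m\le0$ can only increase the right-hand side. Hence
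\begin{equation}\label{riesz}
N(\psi^+)\le K\,N(\psi).
\end{equation}

Put $\gamma=1/(2\pi K)$ and $(1-(1-\frac1n)z)^{-\gamma}=\sum_{l\ge0}\varphi_lz^l$, with $\varphi_l=0$ for $l<0$. Then $\varphi_0=1$ and $|\arg\hat\varphi|\le\gamma\pi/2$. The sequence $\psi_l=\varphi_l-\varphi_{-l}$ satisfies
\[
|\hat\psi|=2|{\rm Im}\,\hat\varphi|\le|\hat\varphi|/(2K)\qquad\mbox{and}\qquad\psi^+=\varphi-1_{\{0\}} .
\]
So (\ref{dom}) and (\ref{riesz}) give $N(\varphi)\le N(1_{\{0\}})+N(\varphi)/2$. By the contraction principle,
\[
N(\varphi)\le2N(1_{\{0\}})\le2\big(\E\max_{1\le k\le n}g_k^2\big)^{1/2}K\|M_n\|_{L_2^X}\le CK\sqrt{\log(n+1)}\,\|M_n\|_{L_2^X}.
\]

Finally, let $D(t)=\sum_1^ne^{ikt}$. We have $|D(t)|\le\min(n,\pi/|t|)$, $|\hat\varphi(t)|^{-1}\le(\frac1n+|t|)^\gamma$ and $2\gamma\le1/\pi$. Therefore
\[
\Big|\sum_1^n\xi_k\Big|^2\le\int\frac{|D|^2}{|\hat\varphi|^2}\cdot\int|\hat\varphi|^2|\hat\xi|^2\le Cn^{1-2\gamma}\int|\hat\varphi|^2|\hat\xi|^2 .
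\]
The left-hand side is the covariance form of $(g_0,\dots,g_0)$. Comparing covariances once more, we obtain $\|\sum x_k\|_{L_2^X}\le Cn^{1/2-\gamma}N(\varphi)$.\qed

\section{Tree spaces}

Let $\D$ be the tree of all finite sequences of signs, ordered by extension, and let $|u|$ be the length of $u$. For $u\le v$ the {\it segment} $(u,v]=\{y:u<y\le v\}$ has {\it top} $u$ and length $|v|-|u|$. Since each node has two children,
\begin{equation}\label{two}
\mbox{at most two disjoint non-empty segments can have the same top.}
\end{equation}
Let $\D_j$ consist of the nodes whose length is a multiple of $2^j$. A {\it $j$-segment} is a segment of length $2^j$ with top in $\D_j$. For $w\in\D_j$, the {\it block} $(j,w)$ is the set $\{u\ge w:|u|\le|w|+2^j\}$. A segment lies in a block if its end points do.

For a finitely supported $x:\D\setminus\{\emptyset\}\to\K$ put $x(I)=\sum_{y\in I}x(y)$ and
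\[
m_{j,w}(x)=\max\{|x(I)|:\ I\mbox{ is a $j$-segment with top }w\}.
\]
For $2\le q<\infty$ and $0<\delta<1$, let $X_{q,\delta}$ be the completion under the norm
\[
\|x\|=\Big(\sum_{j\ge0}2^{-\delta jq}\sum_{w\in\D_j}m_{j,w}(x)^q\Big)^{1/q}.
\]
The norm is finite because $\sum_wm_{j,w}(x)\le\sum_y|x(y)|$. By density, in all upper estimates we may assume that the vectors involved are supported by a fixed finite set. In Sections 3 and 4 constants may depend on $q$ and $\delta$.

\begin{lemma}
$\U_n(X_{q,\delta})\succeq n^{1-1/q-\delta}$.
\end{lemma}

\pf Let $e_u$ be the unit vectors and define the Walsh-Paley differences
\[
d_k(\omega)=e_{(\omega_1,\dots,\omega_{k-1},\omega_k)}-e_{(\omega_1,\dots,\omega_{k-1},-\omega_k)}.
\]
Consider $x=\sum_1^n(-1)^kd_k(\omega)$. Along any segment its non-zero entries are alternating signs, followed by at most one further sign. Hence $m_{j,w}(x)\le2$. Moreover $m_{j,w}(x)=0$ unless $w$ is one of the $n$ proper initial parts of $\omega$. Thus $\|x\|\le Cn^{1/q}$.

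Now let $2^j\le n<2^{j+1}$. The vector $\sum_1^nd_k(\omega)$ has sum $2^j$ over the $j$-segment from the root to $(\omega_1,\dots,\omega_{2^j})$. Its norm is therefore at least $2^{j(1-\delta)}\ge n^{1-\delta}/2$.\qed

Given vectors $z_1,\dots,z_n$ and $1\le r<\infty$, put
\[
\sigma(I)=\Big(\sum_{s=1}^n|z_s(I)|^2\Big)^{1/2},\qquad
W^{(r)}_{j,w}=\max\Big(\sum_I\sigma(I)^r\Big)^{1/r},
\]
where the maximum is over all families of disjoint segments in the block $(j,w)$.

\begin{lemma}
$\|m_{j,w}(\sum\e_sz_s)\|_q\le C\,W^{(r)}_{j,w}$, where $C$ depends only on $q$ and $r$.
\end{lemma}

\pf Write $W=W^{(r)}_{j,w}$. Identify each node $u$ of the block with the point $(z_s((w,u]))_s\in l_2^n$. For $u\le v$ the distance between $u$ and $v$ is then $\sigma((u,v])$.

Fix $\lambda>0$ and prune the block as follows. As long as there are remaining nodes $u<v$ with $\sigma((u,v])>\lambda$, choose such a pair with $|u|$ maximal. Let $u'$ be the child of $u$ in $(u,v]$, and remove $u'$ together with its remaining descendants. By maximality, the removed nodes are within distance $\lambda$ of $u'$. They include $(u,v]$, so the segments chosen at different steps are disjoint, and there are at most $(W/\lambda)^r$ steps. The nodes left at the end are within distance $\lambda$ of $w$.

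Hence $N(\lambda)\le1+(W/\lambda)^r$, and $N(\lambda)=1$ for $\lambda\ge W$. Now apply (D).\qed

\begin{lemma}
Let $Q_{j,w}$ be the maximum of $\sigma(I)$ over the $j$-segments with top $w$. Then
\[
\Big(\E\Big\|\sum\e_sz_s\Big\|^q\Big)^{1/q}\le C\Big(\sum_j2^{-\delta jq}\sum_{w\in\D_j}Q_{j,w}^q\Big)^{1/q}.
\]
In particular, $X_{q,\delta}$ is of type 2.
\end{lemma}

\pf A segment in a block $(j,w)$ is a disjoint union of $i$-segments with $i\le j$, at most two for each $i$. By (\ref{two}) and Minkowski's inequality,
\[
\Big(\sum_{w\in\D_j}(W^{(q)}_{j,w})^q\Big)^{1/q}\le4\sum_{i\le j}\Big(\sum_{u\in\D_i}Q_{i,u}^q\Big)^{1/q}.
\]
Use Lemma 3.2, multiply by $2^{-\delta j}$, and apply Young's convolution inequality with the kernel $(2^{-\delta k})_{k\ge0}$. This proves the estimate. Type 2 follows from $Q_{j,w}^2\le\sum_sm_{j,w}(z_s)^2$ and the triangle inequality in $l_{q/2}$.\qed

\section{Martingales in tree spaces}

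In this section the filtration is arbitrary. We treat transforms and square functions together. Fix $p\in\{1,2\}$ and signs $\theta_1,\dots,\theta_n$, and put $\kappa=\frac1p-\frac1q\ge0$. For $z\in\K^n$ and an interval $J\subseteq\{1,\dots,n\}$ let
\[
\rho(z,J)=\Big|\sum_{s\in J}\theta_sz_s\Big|\quad(p=1),\qquad
\rho(z,J)=\Big(\sum_{s\in J}|z_s|^2\Big)^{1/2}\quad(p=2).
\]
For $t>0$ define the norms
\[
\rho^*(z)=\max_J\rho(z,J),\qquad\nu_t(z)=\max_{J\ne\emptyset}\frac{\rho(z,J)}{(\#J+t)^\kappa}.
\]
Restricting $z$ to an interval does not increase $\nu_t(z)$. Clearly $\nu_t\le\nu_{t/2}$ and $\nu_t\le(1+t)^{-\kappa}\rho^*$. If $z'$ is supported by $[1,\tau]$ and $z''$ by $(\tau,n]$, then
\begin{equation}\label{glue}
\nu_t(z'+z'')^q\le\nu_{t/2}(z')^q+\nu_{t/2}(z'')^q .
\end{equation}
Indeed, cut $J$ at $\tau$ into $J'$ and $J''$. Then
\[
\rho(z'+z'',J)^p\le(\#J'+\tfrac t2)^{1-p/q}\nu_{t/2}(z')^p+(\#J''+\tfrac t2)^{1-p/q}\nu_{t/2}(z'')^p,
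\]
and H\"older's inequality gives (\ref{glue}).

The next lemma describes the effect of joining two segments. Its point is that the first constant on the right is close to $1$, whatever the sizes of the index sets. The proof uses the good-$\lambda$ method of Burkholder and Gundy \cite{BG}.

\begin{lemma}
Let $V$ and $Y_v$ $(v\in V)$ be disjoint finite sets. Let $a^v$ $(v\in V)$ and $b^y$ $(y\in Y_v)$ be scalar martingale difference sequences in $L_q$ of length $n$, with respect to one filtration. Let $G$ be the maximum of all $|\sum_sa^v_s|$ and $|\sum_sb^y_s|$, and put
\[
U=\max_{v,\ y\in Y_v}\nu_t(a^v+b^y),\qquad
H^q=\max_v\nu_{t/2}(a^v)^q+\sum_v\max_{y\in Y_v}\nu_{t/2}(b^y)^q .
\]
Then, for $0<\eta\le1$,
\[
\|U\|_q\le(1+C_q\eta)\|H\|_q+C_q\,\eta^{-2q-2}(1+t)^{-\kappa}\|G\|_q .
\]
\end{lemma}

\pf Write $c=(1+t)^{-\kappa}$, $\eta'=\eta^{2q+2}$, $G_s=\E(G|\F_s)$ and $G^*=\max_sG_s$. All partial sums at time $s$ are bounded by $G_s$, so all differences are bounded by $2G^*$. The processes
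\[
B_v(s)=\max_{y\in Y_v}\nu_{t/2}(1_{[1,s]}b^y)
\]
are adapted and non-decreasing. Fix $\lambda>0$. Let $\tau_v$ be the first $s$ with $B_v(s)>\eta\lambda$, and let $\tau_v=n$ if there is none. For $y\in Y_v$ we split
\[
a^v+b^y=\big(1_{[1,\tau_v]}a^v+1_{(\tau_v,n]}b^y\big)+1_{[1,\tau_v]}b^y+1_{(\tau_v,n]}a^v .
\]
By (\ref{glue}), the first term has $\nu_t$-norm at most $H$. The second has norm at most $\eta\lambda+2cG^*$, as one sees by separating its last entry. With $R_v=\rho^*(1_{(\tau_v,n]}a^v)$ we obtain
\begin{equation}\label{split}
U\le H+\eta\lambda+2cG^*+c\max_vR_v .
\end{equation}

Consider the events
\[
A_v=\Big\{\tau_v<n,\ \sum_{v'}B_{v'}(\tau_v)^q\le\lambda^q,\ cG_{\tau_v}\le\eta'\lambda\Big\}\in\F_{\tau_v}.
\]
Suppose that $U>(1+4\eta)\lambda$, $H\le\lambda$ and $cG^*\le\eta'\lambda$. By (\ref{split}) there is a $v$ with $cR_v>\eta\lambda$, and $A_v$ occurs for this $v$. Applying (B) to the differences $1_{A_v}1_{\{s>\tau_v\}}a^v_s$ gives
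\[
\Prob(A_v\cap\{cR_v>\eta\lambda\})\le\frac{Cc}{\eta\lambda}\,\E(1_{A_v}2G_{\tau_v})\le\frac{2C\eta'}\eta\,\Prob(A_v).
\]

Only few of the $A_v$ can occur together. At the latest $\tau_v$ among those which occur, all the corresponding $B_{v'}$ exceed $\eta\lambda$, while their $q$-th powers add up to at most $\lambda^q$. Thus $\sum_v1_{A_v}\le\eta^{-q}1_{\{H>\eta\lambda\}}$, and consequently
\[
\Prob(U>(1+4\eta)\lambda)\le\Prob(H>\lambda)+\Prob(cG^*>\eta'\lambda)+C\eta^{q+1}\Prob(H>\eta\lambda).
\]
Integration against $q\lambda^{q-1}d\lambda$ yields
\[
(1+4\eta)^{-q}\,\E U^q\le(1+C\eta)\,\E H^q+(c/\eta')^q\,\E(G^*)^q .
\]
Doob's inequality finishes the proof.\qed

For an $X_{q,\delta}$-valued martingale $\{M_s\}_0^n$ and a segment $I$, write $dM(I)=(dM_s(I))_{s=1}^n$. Put
\[
U_j(t)=\Big(\sum_{w\in\D_j}\E\max_I\nu_t(dM(I))^q\Big)^{1/q},\qquad
\mu_j=\Big(\sum_{w\in\D_j}\E\,m_{j,w}(M_n)^q\Big)^{1/q},
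\]
where $I$ runs through the $j$-segments with top $w$. Note that $\sum_j2^{-\delta jq}\mu_j^q=\E\|M_n\|^q$.

\begin{lemma}
We have $n^\kappa(\sum_j2^{-\delta jq}U_j(n)^q)^{1/q}\le C\Lambda_n\,(\E\|M_n\|^q)^{1/q}$, where
\[
\Lambda_n=n^{\kappa-\delta}\ \ (\delta<\kappa),\qquad\Lambda_n=(\log(n+1))^{4q+5}\ \ (\delta=\kappa),\qquad\Lambda_n=1\ \ (\delta>\kappa).
\]
\end{lemma}

\pf Since a node is the top of only two $0$-segments, (B) gives $U_0(t)\le C(1+t)^{-\kappa}\mu_0$.

Let $j\ge1$ and $w\in\D_j$. Let $V$ be the set of descendants of $w$ at distance $2^{j-1}$, and $Y_v$ the set of descendants of $v$ at distance $2^{j-1}$. Apply Lemma 4.1 to $a^v=dM((w,v])$ and $b^y=dM((v,y])$. Here
\[
G^q\le m_{j-1,w}(M_n)^q+\sum_{v\in V}m_{j-1,v}(M_n)^q .
\]
As $w$ runs through $\D_j$, the sets $\{w\}\cup V$ partition $\D_{j-1}$. Minkowski's inequality therefore gives
\[
U_j(t)\le(1+C\eta)U_{j-1}(t/2)+C\eta^{-2q-2}(1+t)^{-\kappa}\mu_{j-1}.
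\]

Fix an integer $l\ge0$. Iterate this inequality starting from $t=n$, and use $\eta=(1+|k-l|)^{-2}$ at the step where $t=n2^{-k}$. The product of the factors $1+C\eta$ is bounded independently of $l$. Hence
\[
n^\kappa U_j(n)\le C\sum_{k=0}^j(1+|k-l|)^{4q+4}\min(n,2^k)^\kappa\,\mu_{j-k}.
\]
By Young's inequality, the assertion holds with $\Lambda_n$ replaced by
\[
\sum_{k\ge0}(1+|k-l|)^{4q+4}\,2^{-\delta k}\min(n,2^k)^\kappa .
\]
This sum is at most $C\Lambda_n$ if we take $l=\lfloor\log_2n\rfloor$ for $\delta\le\kappa$ and $l=0$ for $\delta>\kappa$.\qed

\begin{theorem}
Let $2\le q<\infty$, $0<\beta<1-\frac1q$ and $\delta=1-\frac1q-\beta$. Then $X=X_{q,\delta}$ is of type 2 and $\U_n(X)\asymp n^\beta$. Moreover:\\
(1) if $\beta<\frac12$, then $X$ is a UMD$^+$-space, so that $\RU_n(X)\asymp1$;\\
(2) if $\beta=\frac12$, then $\RU_n(X)\preceq(\log(n+1))^{4q+5}$;\\
(3) if $\beta>\frac12$, then $\RU_n(X)\asymp n^{\beta-1/2}$.
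\end{theorem}

\pf We use $\rho(z,\{1,\dots,n\})\le(2n)^\kappa\nu_n(z)$. For $p=1$ we have $\kappa-\delta=\beta$, and Lemma 4.2 gives
\[
\Big\|\sum\theta_sdM_s\Big\|_{L_q^X}\le Cn^\beta\|M_n\|_{L_q^X}.
\]
For $p=2$ we have $\kappa-\delta=\beta-\frac12$. Lemma 3.3, applied pointwise, and Lemma 4.2 give
\[
\Big(\E\Big\|\sum\e_sdM_s\Big\|^q\Big)^{1/q}\le C\Lambda_n\|M_n\|_{L_q^X}.
\]
Both estimates hold for arbitrary martingales. Together with (E) they prove the upper bounds. The lower bounds follow from Lemma 3.1 and (\ref{basic}), and type 2 from Lemma 3.3.\qed

{\it Remark.} The differences $d_k$ in Lemma 3.1 are uniformly bounded, while their sum has norm at least $n^{1-\delta}/2$. So for $\delta<\frac12$ the UMD$^+$-space $X_{2,\delta}$ has type 2 but no martingale type greater than $1/(1-\delta)$.

\section{Bounded random unconditional constants}

We now take $q=2$ and determine the order of $\sup_n\RU_n(X_{2,\delta})$ as $\delta\to0$. This requires a finer treatment of the mixed terms in the square function. In this section all martingales are Walsh-Paley martingales and all constants are absolute.

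\begin{lemma}
Let $u$ run through a finite set, and let $V_u$ and $Y_v$ $(v\in V_u)$ be finite sets. For scalar difference sequences $a^v$ $(v\in V_u)$ and $b^y$ $(y\in Y_v)$ put
\[
B_v=\max_{y\in Y_v}\Big(\sum_s|b_s^y|^2\Big)^{1/2},\qquad B=\max_u\Big(\sum_{v\in V_u}B_v^6\Big)^{1/6},
\]
\[
D_u=\max_{v\in V_u,\ y\in Y_v}\sum_s|a^v_s||b^y_s|,\qquad G_u=\max_{v\in V_u}\Big|\sum_sa_s^v\Big| .
\]
Then $\E(\sum_uD_u^2)^{1/2}\le C\|B\|_2(\sum_u\E G_u^2)^{1/2}$.
\end{lemma}

\pf Let $B_v(s)$ and $B(s)$ be the same quantities computed up to time $s$, and put
\[
g_u(s)=\max_{v\in V_u,\ l\le s}\big(|a^v_1+\dots+a^v_{l-1}|+|a^v_l|\big),\qquad Z_v(s)=\sum_{l\le s}B_v(l)|a_l^v|^2 .
\]
These processes are predictable and non-decreasing. By Doob's inequality, $\|g_u(n)\|_2\le6\|G_u\|_2$.

For $y\in Y_v$ we have $\sum_s|b^y_s|^2/B_v(s)\le2B_v$, with $0/0=0$. This follows from $\sum_s(x_s^2-x_{s-1}^2)/x_s\le2x_n$ for non-decreasing $x_s\ge0$. So the Cauchy-Schwarz inequality gives
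\[
\sum_uD_u^2\le2BZ,\qquad\mbox{where}\quad Z=\sum_u\max_{v\in V_u}Z_v(n).
\]

Now $Z_v^{1/2}$ is the square function of the martingale $\sum_{l\le s}B_v(l)^{1/2}a_l^v$. By Abel summation this martingale is bounded by $2B_v(s)^{1/2}g_u(s)$. For every stopping time $\tau\le n$, (B) with exponent 12 yields
\[
\E\sum_{v\in V_u}Z_v(\tau)^6\le C\,\E\big(B(\tau)g_u(\tau)^2\big)^6 .
\]
By (L) with $a=1/6$ we get $\E\max_{v\in V_u}Z_v(\tau)\le C\,\E B(\tau)g_u(\tau)^2$. Sum over $u$ and use (L) again, with $a=2/3$. By H\"older's inequality,
\[
\E Z^{2/3}\le C\,\E\Big(B\sum_ug_u(n)^2\Big)^{2/3}\le C\|B\|_2^{2/3}\Big(\sum_u\E G_u^2\Big)^{2/3}.
\]
It remains to note that $\E(BZ)^{1/2}\le\|B\|_2^{1/2}(\E Z^{2/3})^{3/4}$.\qed

\begin{lemma}
Let $\sigma$ and $W=W^{(6)}_{j,w}$ be formed with $z_s=dM_s(\omega)$. For $i\le j$ let $\mu_{i,w}^2=\sum_u\E\,m_{i,u}(M_n)^2$, where $u$ runs through the tops of the $i$-segments in the block $(j,w)$. Then
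\[
\|W\|_2\le C\mu,\qquad\mbox{where}\quad\mu=\sum_{i\le j}\mu_{i,w}.
\]
\end{lemma}

\pf All segments are taken in the block. For $i<j$ and a top $u$ of $i$-segments, let $D_{i,u}$ be the maximum of
\[
\sum_s|dM_s((u,v])|\,|dM_s((v,y])|
\]
over all $i$-segments $(u,v]$ and all $y\ge v$ in the block. Let $D'_{i,u}$ be the same maximum with the restriction $|y|-|v|\le2^i$. Put
\[
\Gamma=\sum_{y}\sigma(\{y\})^2+4\sum_{i<j}\sum_uD'_{i,u},\qquad
\Delta=\sum_{i<j}\Big(\sum_uD_{i,u}^2\Big)^{1/2},
\]
where $y$ runs through the nodes of the block other than $w$.

{\it Step 1.} Call a segment {\it initial} if, for some $i$, its top is in $\D_i$ and its length is at most $2^i$. An initial segment $I$ with top $u$ and length in $(2^i,2^{i+1}]$ splits into an $i$-segment $I'$ and an initial segment $I''$, and
\[
\sigma(I)^2\le\sigma(I')^2+\sigma(I'')^2+2D'_{i,u}.
\]
Start with a family of disjoint initial segments and repeat the splitting down to single nodes. By (\ref{two}), each pair $(i,u)$ occurs at most twice. Therefore
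\begin{equation}\label{init}
\sum_I\sigma(I)^2\le\Gamma\qquad\mbox{for disjoint initial segments }I .
\end{equation}

Apply Lemma 5.1 to a single $D'_{i,u}$, and call the resulting majorant $B_{i,u}$. This gives
\[
\E D'_{i,u}\le C\|B_{i,u}\|_2\|m_{i,u}(M_n)\|_2 .
\]
For fixed $i$, segments of length at most $2^i$ with distinct tops in $\D_i$ are disjoint and initial. So (\ref{init}) implies $\sum_uB_{i,u}^2\le\Gamma$, and hence $\sum_u\E D'_{i,u}\le C\mu_{i,w}(\E\Gamma)^{1/2}$. Also $\sum_y\E\sigma(\{y\})^2\le2\mu_{0,w}^2$ by orthogonality. Thus $\E\Gamma\le2\mu^2+C\mu(\E\Gamma)^{1/2}$, which gives
\[
\E\Gamma\le C\mu^2 .
\]

{\it Step 2.} Let $I$ be any non-empty segment. If $I$ is not initial, take the largest $i$ such that its top lies in $\D_i$, and cut off the first $i$-segment. The top of the remainder lies in $\D_{i+1}$. Repeating this, we write $I=I_1\cup\dots\cup I_l$. All $I_k$ are initial, and for $k<l$ the piece $I_k$ is an $i_k$-segment with top $u_k$, where $i_1<i_2<\cdots$. Expanding the square, we get
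\[
\sigma(I)^2\le\sum_{k\le l}\sigma(I_k)^2+2\sum_{k<l}D_{i_k,u_k}.
\]
Sum this over $N$ disjoint segments. By (\ref{init}), (\ref{two}) and the Cauchy-Schwarz inequality,
\[
\sum_I\sigma(I)^2\le\Gamma+2\sqrt{2N}\,\Delta .
\]
In any disjoint family the $N$-th largest value of $\sigma(I)^2$ is therefore at most $3(\Gamma+\Delta)N^{-1/2}$. Summing the cubes gives $W^2\le C(\Gamma+\Delta)$.

Finally, apply Lemma 5.1 to $(D_{i,u})_u$ for fixed $i$. For fixed $u$, segments $(v,y]$ with different $v$ are disjoint, so $B\le W$. Hence $\E\Delta\le C\mu\|W\|_2$. Altogether $\|W\|_2^2\le C\mu^2+C\mu\|W\|_2$, and the lemma follows.\qed

\begin{theorem}
There is an absolute constant $C$ such that the following holds for $0<\delta<\frac12$.\\
(1) Every Banach space with $\U_n(X)\succeq n^{1/2-\delta}$ satisfies
\[
\sup_n\RU_n(X)\ge\frac1{2\pi\delta}.
\]
(2) $X=X_{2,\delta}$ is a UMD$^+$-space of type 2 with
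\[
\U_n(X)\asymp n^{1/2-\delta}\qquad\mbox{and}\qquad\sup_n\RU_n(X)\le\frac C\delta .
\]
\end{theorem}

\pf (1) If $K=\sup_n\RU_n(X)$ is finite, Theorem 2.2 forces $\delta\ge1/(2\pi K)$.

(2) In view of Theorem 4.3, only the last bound remains. Let $\mu_i$ be as in Section 4. Lemmas 3.2 and 5.2 and Minkowski's inequality give
\[
\Big(\sum_{w\in\D_j}\E\,m_{j,w}\Big(\sum\e_sdM_s\Big)^2\Big)^{1/2}\le C\sum_{i\le j}\mu_i .
\]
Multiply by $2^{-\delta j}$ and use Young's inequality, together with $\sum_{k\ge0}2^{-\delta k}\le C/\delta$.\qed

\section{An example and the range of exponents}

Theorem 4.3 does not reach $\beta=1$. For this case we iterate a construction in the spirit of \cite{PX}, for which we give a direct proof of the type 2 inequality.

Let $E$ be a Banach space. For $F:\{0,\dots,N\}\to E$ with $F(0)=0$ put
\[
v_k(F)=\max\Big(\sum_{i=1}^l\|F(t_i)-F(s_i)\|^2\Big)^{1/2},
\]
where $l\le2^k$ and $s_1<t_1\le s_2<\dots<t_l$. Let $Z_N(E)$ be the space of these functions with the norm
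\[
\|F\|=\Big(\sum_{k\ge0}2^{-k/4}v_k(F)^2\Big)^{1/2}.
\]
Obviously
\begin{equation}\label{var}
\max_t\|F(t)\|\le\|F\|\le C\sum_{t=1}^N\|F(t)-F(t-1)\| .
\end{equation}

\begin{lemma}
$T_2(Z_N(E))\le C\,T_2(E)$ with an absolute constant $C$.
\end{lemma}

\pf Let $T=T_2(E)$ and $F=\sum_i\e_iF_i$, and put
\[
a_k^2=\sum_iv_k(F_i)^2,\qquad d(s,t)^2=\sum_i\|F_i(t)-F_i(s)\|^2 .
\]
By Kahane's inequality, $\|F(t)-F(s)\|_{L_4^E}\le CTd(s,t)$.

For fixed $k$, let $t_0=0$ and let $t_{l+1}$ be the first $t>t_l$ with $d(t_l,t)>2^{-k/2}a_k$. By the definition of $a_k$, this produces at most $2^k$ points, including $t_0$. Let $\pi_k(t)$ be the last of them not exceeding $t$. Then $d(\pi_k(t),t)\le2^{-k/2}a_k$ and $\pi_0=0$. Since $(a_k)$ is bounded, $F\circ\pi_k=F$ for large $k$. Thus
\[
F=\sum_{k\ge0}H_k,\qquad H_k=F\circ\pi_{k+1}-F\circ\pi_k .
\]

The function $H_k$ is constant on each of at most $3\cdot2^k$ fixed intervals. Its values $h_l$ satisfy $\|h_l\|_{L_4^E}\le CT2^{-k/2}a_{k+1}$. The non-zero increments in $v_j(H_k)$ involve at most $2^{\min(j,k)+2}$ of the $h_l$, each at most twice. Therefore
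\[
\E\,v_j(H_k)^2\le C\,2^{\min(j,k)/2}\,\E\Big(\sum_l\|h_l\|^4\Big)^{1/2}\le CT^2\,2^{-\max(k-j,0)/2}a_{k+1}^2 .
\]
It follows that
\[
2^{-j/8}\|v_j(F)\|_2\le CT\sum_k2^{-|k-j|/8}\,2^{-k/8}a_{k+1}.
\]
Young's inequality gives $\E\|F\|^2\le CT^2\sum_i\|F_i\|^2$.\qed

\begin{theorem}
There is a Banach space $X$ of type 2 with $\U_n(X)\asymp n$ and $\RU_n(X)\asymp n^{1/2}$.
\end{theorem}

\pf Let $X$ be the $l_2$-sum of the spaces $Z_{2^n}(Z_{2^n}(\K))$. By Lemma 6.1 it is of type 2, so $\RU_n(X)\le2T_2(X)n^{1/2}$ by \cite[Lemma 3.4]{G1}. In view of (\ref{basic}) it suffices to show $\U_n(X)\succeq n$.

Let $i:\Omega_n\to\{1,\dots,2^n\}$ be the lexicographic enumeration, and let $i'(\omega)=i(((-1)^k\omega_k)_k)$. Define $F_\omega$ in the $n$-th summand by
\[
F_\omega(s)(t)={\rm sgn}(s-i(\omega))\,{\rm sgn}(t-i'(\omega))\qquad(s,t\ge1).
\]
By (\ref{var}), $\|F_\omega\|\le C$, and evaluation at $(i(y),i'(y))$ is a functional of norm at most $1$ for every $y\in\Omega_n$. Its value at $F_\omega$ is $(-1)^l$ if $l$ is the first place where $y$ and $\omega$ differ, and $0$ if $y=\omega$. Up to a sign and the diagonal, this is the matrix $D_n$ of \cite{LN}.

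Applying this functional to $\E(F|\F_k)(y)$ gives
\[
c_k=\sum_{l=k+1}^n(-1)^l2^{k-l}.
\]
We have $(-1)^{k+1}c_k\ge0$ and $c_{k-1}=((-1)^k+c_k)/2$. Hence $(-1)^{k+1}(c_k-c_{k-1})\ge\frac12$. The bounded martingale $M_k=\E(F|\F_k)-\E F$ therefore satisfies
\[
\Big\|\sum_1^n(-1)^{k+1}dM_k(y)\Big\|\ge\frac n2\qquad\mbox{for all }y .
\]
\qed

Now we can describe all exponents.

\begin{theorem}
For real numbers $\alpha$ and $\beta$ the following are equivalent.\\
(1) There is a Banach space $X$ with $\RU_n(X)\asymp n^\alpha$ and $\U_n(X)\asymp n^\beta$.\\
(2) $0\le\alpha\le\beta\le\min(1,\alpha+\frac12)$ and $(\alpha,\beta)\ne(0,\frac12)$.
\end{theorem}

\pf $(1)\Rightarrow(2)$. The inequalities follow from (\ref{basic}), and Theorem 2.2 excludes $(0,\frac12)$.

$(2)\Rightarrow(1)$. First we choose a space $X_1$ with $\U_n(X_1)\asymp n^\beta$ and $\RU_n(X_1)\preceq n^\alpha$. For $\beta=0$ take $\K$, and for $\beta=1$ use Theorem 6.2. For $0<\beta<1$ use Theorem 4.3 with $q$ large enough; here $\alpha>0$ if $\beta=\frac12$.

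Next we choose a space $X_2$ with $\RU_n(X_2)\asymp\U_n(X_2)\asymp n^\alpha$. For $\alpha=0$ take $\K$, and for $\alpha=1$ take $l_1$ (see \cite[Theorem 3.5]{G1}). For $0<\alpha<1$ choose $1<p<2<q<\infty$ with $\alpha=\frac1p-\frac1q$. By \cite[Corollary 5.4]{G1}, an $l_2$-sum of Bourgain's lattices satisfies $\RU_n(X_2)\asymp n^\alpha$. The upper estimate is proved there for every fixed choice of signs, so $\U_n(X_2)\asymp n^\alpha$ as well.

Each of the two constants of $X=X_1\oplus_2X_2$ is the maximum of the corresponding constants of $X_1$ and $X_2$. This proves (1).\qed

\begin{thebibliography}{99}
\bibitem{Ba} K.I. Babenko, On conjugate functions, Dokl. Akad. Nauk SSSR 62 (1948), 157--160.
\bibitem{B1} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, Ark. Mat. 21 (1983), 163--168.
\bibitem{B2} J. Bourgain, Vector-valued singular integrals and the $H^1$-BMO duality, Probability theory and harmonic analysis, Dekker 1986, 1--19.
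\bibitem{Bu} D.L. Burkholder, Martingale transforms, Ann. Math. Statist. 37 (1966), 1494--1504.
\bibitem{BG} D.L. Burkholder and R.F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales, Acta Math. 124 (1970), 249--304.
\bibitem{Ga} D.J.H. Garling, Random martingale transform inequalities, Probability in Banach spaces 6, Birkh\"auser 1990.
\bibitem{G1} S. Geiss, Lower estimates of random unconditional constants of Walsh-Paley martingales with values in Banach spaces, arXiv:math/9202203 (1992).
\bibitem{G2} S. Geiss, A counterexample concerning the relation between decoupling constants and UMD-constants, Trans. Amer. Math. Soc. 351 (1999), 1355--1375.
\bibitem{J} R.C. James, A separable somewhat reflexive Banach space with nonseparable dual, Bull. Amer. Math. Soc. 80 (1974), 738--743.
\bibitem{LT} M. Ledoux and M. Talagrand, Probability in Banach spaces, Springer 1991.
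\bibitem{Le} E. Lenglart, Relation de domination entre deux processus, Ann. Inst. H. Poincar\'e B 13 (1977), 171--179.
\bibitem{LN} E. Lorist and J. van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444 (2026).
\bibitem{N} J. van Neerven, UMD spaces, UMD$^+$ spaces, and Bourgain's vector-valued Stein inequality, arXiv:2612.17125 (2026).
\bibitem{PX} G. Pisier and Q. Xu, Random series in the real interpolation spaces between the spaces $v_p$, Lecture Notes in Math. 1267 (1987), 185--209.
\bibitem{Z} A. Zygmund, Trigonometric series, 2nd ed., Cambridge University Press 1959.
\end{thebibliography}
\end{document}
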